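# Bounded factorization of diffeomorphisms into gradient flows, and an exact Chow theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every diffeomorphism isotopic to the identity on a closed Riemannian, pseudo-Riemannian or sub-Riemannian manifold is a finite composition of time-one maps of autonomous gradient fields. This answers a question of Kazandjian, Mohsen and Pozzoli. It follows from a general criterion: a $C^2$-dense subgroup of $\mathrm{Diff}_0(M)$ that contains the flows of all fields in the range of one nonzero differential operator is the whole group. In the Riemannian case, the least number of factors equals the fragmentation norm up to multiplicative constants depending only on the dimension $n\ge2$. Hence a bounded number of gradient flows suffices when $n=3$ or $n\ge5$. On spheres the optimal bound grows linearly in $n$.

## 1. Introduction

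Let $M$ be a closed connected smooth $n$-manifold, $\mathfrak X(M)$ its space of smooth vector fields, and $e^X$ the time-one map of $X$. Given a metric $g$ and $\phi\in\mathrm{Diff}_0(M)$, define the *gradient length*
$$\ell(\phi)=\inf\{k:\ \phi=e^{\nabla f_k}\cdots e^{\nabla f_1},\ f_i\in C^\infty(M)\}.$$
Ballantine [Ba] proved that every real matrix of positive determinant is a product of five positive definite matrices, that is, of five linear gradient flows. We ask whether $\ell$ is finite, and whether it is bounded. In control terms, this asks for exact controllability of the flow of $\dot x=\nabla f(x,t)$ by piecewise constant controls, and for a bound on the number of switches.

### Previous results

- Agrachev and Caponigro [AC] proved that the flows of a bracket-generating family generate $\mathrm{Diff}_0(M)$ if the family is closed under multiplication by functions. Gradient fields do not have this property.
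- Kazandjian, Mohsen and Pozzoli [KMP] proved that gradient fields generate the Lie algebra $\mathfrak X(M)$, in any signature. They deduced that gradient flows generate a dense subgroup of $\mathrm{Diff}_0(M)$, and asked whether it is the whole group.
- Abdelgalil and Georgiou [AG1] independently showed that brackets of depth one suffice, and extended Lie generation and density to sub-Riemannian gradients. They posed two nonlinear Ballantine problems, one for gradient flows and one for optimal transport maps, and raised the question of uniform bounds.
- In [AG2] they solved the problem for optimal transport maps, with a bound on the number of factors near the identity. This gives exact controllability by *time-dependent* Riemannian gradient fields. It does not give autonomous factors or a global bound.

### New results

A *ball* is the interior of a smoothly embedded closed $n$-disc. For $U\subset M$ open, let $\mathcal D(U)$ be the group of diffeomorphisms joined to the identity by an isotopy compactly supported in $U$. The *fragmentation norm* $\operatorname{frag}(\phi)$ is the least $k$ such that $\phi\in\mathcal D(B_1)\cdots\mathcal D(B_k)$ for some balls $B_i$. It is finite, conjugation invariant, and independent of any metric.

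**Theorem 1.** *Let $(M,g)$ be Riemannian, with $n\ge2$. For every $\phi\in\mathrm{Diff}_0(M)$,*
$$\frac{\operatorname{frag}(\phi)}{2n+2}\ \le\ \ell(\phi)\ \le\ 550\,n\,\operatorname{frag}(\phi).$$

Tsuboi [T1, T2] proved that, for $n=3$ or $n\geq5$, every element of $\mathrm{Diff}_0(M)$ is a product of boundedly many conjugates of any given nontrivial element and its inverse. He obtained the bound $16n+28$ for odd $n$, and the bound $12$ for spheres of any dimension. Taking the given element in $\mathcal D(B)$ bounds $\operatorname{frag}$. On the other hand, $\operatorname{frag}$ is unbounded on orientable surfaces of positive genus [BHW]. Writing $\beta(M,g)=\sup_\phi\ell(\phi)$, we obtain the following.

**Corollary 2.** *For every Riemannian metric $g$:*

1. *If $n=3$ or $n\ge5$, then $\beta(M,g)$ is finite, with a bound independent of $g$. For odd $n\ge3$ it is at most $550n(16n+28)$.*
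2. *$\beta(S^n,g)\le 6600\,n$ for all $n\ge2$.*
3. *$\beta(M,g)=\infty$ if $M$ is an orientable surface of positive genus.*

In dimension four, Theorem 1 makes finiteness of $\beta$ equivalent to boundedness of $\operatorname{frag}$, which we do not decide. The constants are not optimized, but the order of growth in (2) is sharp. In particular, no dimension-free analogue of Ballantine's five exists.

**Theorem 3.** *A Baire generic $\phi\in\mathrm{Diff}_0(M)$ has $\ell(\phi)\ge n/2$.*

Finiteness of $\ell$ is an instance of a general principle. Let $F^2M$ be the finite-dimensional bundle of 2-jets at $0$ of local diffeomorphisms $\mathbb R^n\to M$.

**Theorem 4.** *Let $P:C^\infty(M)\to\mathfrak X(M)$ be any nonzero linear differential operator. Let $G\subset\mathrm{Diff}_0(M)$ be a subgroup containing $e^{Pu}$ for all $u$. The following are equivalent:*

1. *$G=\mathrm{Diff}_0(M)$.*
2. *$G$ is $C^2$-dense in $\mathrm{Diff}_0(M)$.*
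3. *Every $G$-orbit in $F^2M$ is dense in a connected component of $F^2M$.*

The operator may have any order and may vanish outside an arbitrarily small open set.

**Corollary 5 (exact Chow theorem).** *Let $\mathcal F\subset\mathfrak X(M)$ contain the range of a nonzero linear differential operator. Suppose the Lie algebra generated by $\mathcal F$ realizes every 2-jet of a vector field at every point. Then the flows of $\mathcal F$ generate $\mathrm{Diff}_0(M)$.*

*In particular, this holds for the gradient fields of any pseudo-Riemannian metric, and for the horizontal gradient fields of any bracket-generating sub-Riemannian structure.*

*Proof.* The lifts of $\mathcal F$ to $F^2M$ are bracket generating, so the classical Chow–Rashevskii theorem gives condition (3). In the two examples the Lie algebra is $\mathfrak X(M)$, by [KMP] and [AG1]. ∎

This answers the question of [KMP] in full. It also recovers the result of [AC] quoted above, on taking $Pu=uX$.

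**Remark.** Corollary 2(1) fails for optimal transport maps with smooth potentials whenever $\pi_1(M)$ is infinite and $n\ge2$. Such a map is $x\mapsto\exp_x\nabla f(x)$ with $|\nabla f|\le\operatorname{diam}M$. A product of $k$ of them therefore lifts to a map of the universal cover that changes distances by at most $2k\operatorname{diam}M$. But pushing one point around a loop while fixing another separates their lifts by an arbitrarily large amount. So the uniformity question in [AG2] has a negative answer in general.

### Method

The derivative of $X\mapsto e^X$ is an average along trajectories, and is not a differential operator. In §3 we integrate by parts along trajectories to turn the linearized problem into an operator with surjective symbol plus a nonlocal term of lower order. The Nash–Moser theorem then realizes all small deformations of one ball, with no control outside it. This is enough, because a conjugate of a compactly supported flow depends only on the conjugator near the support. The use of Nash–Moser at nonzero controls follows [AC]. Surjective symbols were used for this problem in [KMP, AG2].

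The uniform bound needs a second idea (§5). A single autonomous gradient flow along a thin tube can carry out an arbitrarily long time-dependent gradient flow on the cross-sections of the tube.

## 2. Quoted results

Besides standard pseudodifferential calculus [Hö] and Morse theory, we use the following.

**(F1) Fragmentation** [Bn]. If open sets $U_1,\dots,U_k$ cover $M$, then $\mathcal D(U_1)\cdots\mathcal D(U_k)$ contains a $C^1$-neighbourhood of the identity. Hence these groups generate $\mathrm{Diff}_0(M)$.

**(F2)** For a ball $B$, the group $\mathcal D(B)$ is simple [Th, Bn], and each of its elements is a product of two commutators in it [BIP, Theorem 1.18].

**(F3) Nash–Moser** [Ha, III.1.1.3]. A smooth tame map between tame spaces whose derivative has a smooth tame family of right inverses is locally surjective. Also, if a smooth tame family of linear maps has a continuous tame family of inverses, then the inverses form a smooth tame family [Ha, II.3.1.1].

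We use freely the standard facts that composition, inversion and taking flows are smooth tame operations.

## 3. Exact realization on a ball

Fix an auxiliary Riemannian metric. For a differential operator $P$ of order at most $m$, let $\sigma(x,\xi)\in T_xM$ be its real symbol of degree $m$. The operator $\operatorname{div}P$ has order at most $m$ exactly when $\langle\xi,\sigma(x,\xi)\rangle\equiv0$. In that case, let $\tau(x,\xi)$ be its symbol of degree $m$.

**Proposition 6.** *Let $P_1,\dots,P_N:C^\infty(M)\to\mathfrak X(M)$ be differential operators of order at most $m$. Let $X_j\in\mathfrak X(M)$ and $p\in M$ satisfy $e^{X_j}(p)\ne p$ for all $j$. Assume one of the following.*

- *(I) For each $\xi\in T_p^*M\setminus0$, the vectors $\langle\xi,X_j(p)\rangle\,\sigma_j(p,\xi)$ span $T_pM$.*
- *(II) Each $\operatorname{div}P_j$ has order at most $m$, and for each $\xi\in T^*_pM\setminus 0$ the vectors $\langle\xi,X_j(p)\rangle\,(\sigma_j,\tau_j)(p,\xi)$ span $\ker\xi\oplus\mathbb R$.*

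*For $u\in C^\infty(M)^N$ put*
$$\Phi_0=\mathrm{id},\qquad \Phi_j=e^{-X_j}e^{X_j+P_ju_j}\Phi_{j-1},\qquad \Phi(u)=\Phi_N.$$
*Then there is a ball $B\ni p$ such that every smooth map $\overline B\to M$ sufficiently $C^\infty$-close to the inclusion is the restriction of some $\Phi(u)$.*

*Proof.* We say that an operator, not necessarily pseudodifferential, has *order $q$* if it is bounded from $H^{r+q}$ to $H^r$ for all $r$.

**Step 1: integration by parts.** Put
$$Y_j=\Phi_{j-1}^*(X_j+P_ju_j),\qquad P_{j,0}=\Phi_{j-1}^*P_j(\Phi_{j-1}^{-1})^*.$$
With $w_j=v_j\circ\Phi_{j-1}$, the variation formula for flows gives
$$D\Phi(u)v=d\Phi(u)\cdot L_uw,\qquad L_uw=\sum_j\int_0^1(e^{tY_j})^*P_{j,0}w_j\,dt. \tag{1}$$
Here $d\Phi(u)$ is the tangent map of the diffeomorphism $\Phi(u)$. Define
$$P_{j,i+1}=\mathcal L_{Y_j}P_{j,i}-P_{j,i}Y_j,\qquad D_j=\sum_{i=0}^3(-1)^iP_{j,i}Y_j^{3-i}.$$
Every $P_{j,i}$ has order at most $m$, because $\mathcal L_{Y_j}$ and $Y_j$ have the same scalar principal symbol. Telescoping gives
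$$P_{j,0}Y_j^4=\mathcal L_{Y_j}D_j+P_{j,4}.$$

Choose a cutoff $\chi$, equal to $1$ near $p$, whose support is disjoint from its image under each $e^{X_j}$. The same then holds for $e^{Y_j}$ when $u$ is small. Substitute $w_j=-Y_j^4(\chi k_j)$ in (1), and use
$$\int_0^1(e^{tY})^*\mathcal L_Y\,dt=(e^Y)^*-\mathrm{Id}.$$
Multiplication by $\chi$ kills the terms at $t=1$. Thus
$$A_uk:=\chi L_uw=\mathsf D_uk+K_uk,$$
where
$$\mathsf D_uk=\sum_j\chi D_j(\chi k_j),\qquad K_uk=-\sum_j\chi\int_0^1(e^{tY_j})^*P_{j,4}(\chi k_j)\,dt.$$
The differential operator $\mathsf D_u$ has order $d:=m+3$. The nonlocal operator $K_u$ has order $d-3$.

**Step 2: a right inverse at $u=0$.** In case (I) let $\Lambda=\mathrm{Id}$. In case (II) let $S=(1-\Delta)^{1/2}$, where $\Delta=\operatorname{div}\nabla$, and put
$$\Lambda=\mathrm{Id}-\nabla S^{-1}\operatorname{div},\qquad\text{so that}\qquad \Lambda^{-1}=\mathrm{Id}+\nabla(S-\Delta)^{-1}\operatorname{div}.$$
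In both cases $\Lambda$ has order $1$ and $\Lambda^{-1}$ has order $0$.

We claim that $\Lambda\mathsf D_0$ has order $d$, with surjective principal symbol over $p$. In case (I) the columns of that symbol are $i^d\langle\xi,X_j\rangle^3\sigma_j$, and the claim is immediate.

In case (II), the condition $\langle\xi,\sigma\rangle\equiv0$ is invariant under diffeomorphisms. Hence $\operatorname{div}\mathsf D_u$ has order at most $d$ for every $u$. The identity
$$\operatorname{div}[Y,Z]=Y\operatorname{div}Z-Z\operatorname{div}Y$$
shows that $\operatorname{div}P_{j,1}$ has order at most $m$. So only the term $i=0$ contributes to the degree $d$ symbol of $\operatorname{div}D_j$. The columns of the symbol of $\Lambda\mathsf D_0$ over $p$ are therefore
$$i^d\langle\xi,X_j\rangle^3\bigl(\sigma_j-i\tau_j\,\xi^\sharp/|\xi|\bigr).$$
By (II) they span $T_pM\otimes\mathbb C$. This proves the claim.

It follows that there is a pseudodifferential operator $E$ of order $-d$ such that $\Lambda\mathsf D_0E-\mathrm{Id}$ is smoothing near $p$. Taking real parts, we may assume $E$ is real. Conjugating by $\Lambda$ shows that $\mathsf D_0E\Lambda-\mathrm{Id}$ is also smoothing near $p$. Thus, for a cutoff $\chi_1$ equal to $1$ near $p$ and with small support,
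$$R=\chi_1(A_0E\Lambda-\mathrm{Id})$$
has order $-2$.

In particular $R$ is compact on $L^2$. Cutoffs with values in $[0,1]$ and supports shrinking to $p$ tend strongly to zero. So, after shrinking $\chi_1$, we may assume $\|R\|_{L^2\to L^2}<1$. On each $H^r$ the operator $\mathrm{Id}+R$ is Fredholm of index zero. Its kernel consists of smooth fields and is therefore trivial. Hence it is invertible, and $(\mathrm{Id}+R)^{-1}-\mathrm{Id}$ has order $-2$. Put
$$Q=E\Lambda(\mathrm{Id}+R)^{-1}\Lambda^{-1}=E+Q_1.$$
Then $Q_1$ has order $-d-1$. Choose a coordinate ball $B\ni p$ with $\chi=\chi_1=1$ near $\overline B$. By construction,
$$A_0QZ=\Lambda^{-1}Z\quad\text{on }\overline B,\qquad\text{for all } Z\in\mathfrak X(M). \tag{2}$$

**Step 3: tame perturbation.** Put $\Gamma_u=\Lambda(A_u-A_0)Q$. This is a smooth tame family of linear maps. We show that $\mathrm{Id}+\Gamma_u$ has a smooth tame inverse for $u$ near $0$.

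Let $J=(1+\nabla^*\nabla)^{1/2}$ on each bundle involved, and let $\|Z\|_r=\|J^rZ\|_{L^2}$. Write $|\cdot|_r$ for $C^r$ norms. Fix a large integer $c$, assume $|u|_c$ is small, and put $\langle u\rangle_r=1+|u|_{r+c}$. Constants written $C$ do not depend on $r$.

The operator $\Lambda(\mathsf D_u-\mathsf D_0)$ is a sum of at most two terms $\Pi H_u$. In one, $\Pi=\mathrm{Id}$ and $H_u=\mathsf D_u-\mathsf D_0$. In the other, present only in case (II), $\Pi=-\nabla S^{-1}$ and $H_u=\operatorname{div}(\mathsf D_u-\mathsf D_0)$.

In each term, $\Pi$ is a fixed pseudodifferential operator of order $0$, and $H_u$ is a differential operator of order at most $d$. The coefficients $a$ of $H_u$ satisfy $|a|_1\le C|u|_c$ and $|a|_r\le C_r\langle u\rangle_r$. The Leibniz rule, the chain rule and interpolation give
$$\begin{aligned}
\|H_uk\|_0&\le C|u|_c\|k\|_d,\\
\|H_uk\|_r&\le C_r\bigl(\|k\|_{r+d}+\langle u\rangle_r\|k\|_d\bigr),\\
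\|[J^r,H_u]k\|_0&\le C_r\bigl(\|k\|_{r+d-1}+\langle u\rangle_r\|k\|_d\bigr)\qquad(r\text{ even}),\\
\|K_uk\|_{r+1}&\le C_r\bigl(\|k\|_{r+d-2}+\langle u\rangle_r\|k\|_d\bigr).
\end{aligned}$$
Differentiating $K_u$ in $u$ costs one more derivative of $k$, so also
$$\|(K_u-K_0)k\|_1\le C|u|_c\|k\|_{d-1}.$$
In particular,
$$\|\Gamma_uZ\|_0\le C|u|_c\|Z\|_0. \tag{3}$$

For even $r\ge2$, write
$$J^r\Pi H_uQ=\Pi H_uEJ^r+[J^r,\Pi]H_uE+\Pi[J^r,H_u]E+\Pi H_u[J^r,E]+J^r\Pi H_uQ_1.$$
The first term is bounded from $H^r$ to $L^2$ by $C|u|_c$, independently of $r$. The others have order $r-1$, because $J^r$ has scalar principal symbol and $Q_1$ has order $-d-1$. The estimates above therefore yield
$$\|\Gamma_uZ\|_r\le C|u|_c\|Z\|_r+C_r\bigl(\|Z\|_{r-1}+\langle u\rangle_r\|Z\|_0\bigr). \tag{4}$$

Restrict to the neighbourhood $C|u|_c<1/2$, which does not depend on $r$. Absorb $\|Z\|_{r-1}$ by interpolation. For $t\in[0,1]$ and $F=(\mathrm{Id}+t\Gamma_u)Z$, (3) and (4) give
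$$\|Z\|_0\le2\|F\|_0,\qquad \|Z\|_r\le C_r\bigl(\|F\|_r+\langle u\rangle_r\|F\|_0\bigr).$$
By the method of continuity, $\mathrm{Id}+\Gamma_u$ is invertible on every such $H^r$, hence on smooth fields, with a tame estimate. The resolvent identity shows that the inverse is jointly continuous. By (F3) it is smooth tame.

**Step 4: conclusion.** Given $Z\in\mathfrak X(M)$, put $Z'=(\mathrm{Id}+\Gamma_u)^{-1}\Lambda Z$ and $k=QZ'$. By (2),
$$A_uk=\Lambda^{-1}Z'+\Lambda^{-1}\Gamma_uZ'=Z\quad\text{on }\overline B.$$
Combine this with (1) and a tame linear extension operator from $\overline B$ to $M$ [Se]. We obtain a smooth tame right inverse for the derivative of
$$u\longmapsto\Phi(u)|_{\overline B}\in C^\infty(\overline B,\mathbb R^n)$$
near $u=0$. Since $\Phi(0)=\mathrm{id}$, (F3) completes the proof. ∎

For $h\in\mathrm{Diff}(M)$ write $P^h=h_*Ph^*$, so that $e^{P^hu}=h\,e^{P(u\circ h)}h^{-1}$. If $h(p)=p$ and $A=d_ph$, the symbol of $P^h$ at $p$ is
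$$\sigma^h(\xi)=A\sigma(A^T\xi). \tag{5}$$

**Corollary 7.** *Every closed Riemannian manifold contains a ball $B_*$ such that each smooth map $\overline{B_*}\to M$ sufficiently close to the inclusion extends to a diffeomorphism of gradient length at most $8n-4$.*

*Proof.* Identify $T_pM$ with Euclidean $\mathbb R^n$. Choose $v_1,\dots,v_{2n-1}$, any $n$ of which are independent. A unit vector $\xi$ is orthogonal to at most $n-1$ of them. So the vectors
$$\langle\xi,v_j\rangle\,(v_jv_j^T+\varepsilon\,\mathrm{Id})\xi$$
span $\mathbb R^n$ when $\varepsilon=0$. By compactness, they span for all unit $\xi$ for some fixed $\varepsilon>0$.

Put $A_j=(v_jv_j^T+\varepsilon\,\mathrm{Id})^{1/2}$. Choose $q_j$ with a critical point at $p$ and Hessian $\log A_j$ there. Then $h_j=e^{\nabla q_j}$ fixes $p$ and has derivative $A_j$. Choose $f_j$ such that $\nabla f_j(p)$ is a nonzero multiple of $A_j^{-1}v_j$, and scale it so that $e^{\nabla f_j}(p)\neq p$.

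Take $P=\nabla$, $P_j=P^{h_j}$ and $X_j=(h_j)_*\nabla f_j$. By (5), hypothesis (I) holds. Each of the $2n-1$ factors of $\Phi(u)$ has the form $h_je^{-\nabla f_j}e^{\nabla f'_j}h_j^{-1}$, and so has length at most $4$. ∎

## 4. Proof of Theorem 4

The implications (1)⇒(2)⇒(3) hold because $\mathrm{Diff}_0(M)$ is transitive on each component of $F^2M$. Assume (3), and let $m$ be the exact order of $P$. There are two cases.

- (I) There is a point $p$ with $\langle\xi,\sigma(p,\xi)\rangle\not\equiv0$.
- (II) $\langle\xi,\sigma\rangle\equiv0$ on $T^*M$. In this case choose $p$ with $\sigma(p,\cdot)\ne0$.

Choose $X=Pu_0$ with $X(p)\ne0$, scaled so that $e^X(p)\ne p$.

**The stabilizer of $p$.** Let $\mathcal J$ be the connected group of orientation-preserving 2-jets of local diffeomorphisms fixing $p$. We claim that the jets of the stabilizer $G_p$ are dense in $\mathcal J$.

By (3), every element of $\mathcal J$ is a limit of jets $j^2_ph_k$ with $h_k\in G$. In particular, the vectors $(h^*X)(p)$, $h\in G$, span $T_pM$. Choose fields $Z_1,\dots,Z_n$ of the form $h^*X$ that give a basis at $p$. Their flows lie in $G$, and $t\mapsto e^{t_1Z_1}\cdots e^{t_nZ_n}(p)$ is a local diffeomorphism at $0$. We can therefore correct the $h_k$ by elements of $G$ tending to the identity so that they fix $p$. This proves the claim.

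**The symbols.** Let $h\in G_p$, $A=d_ph$ and $\theta=d_p\log\operatorname{Jac}h$. In case (II), the formula
$$(\operatorname{div}h_*Z)\circ h=\operatorname{div}Z+Z(\log\operatorname{Jac}h)$$
gives
$$\tau^h(\xi)=\tau(A^T\xi)+\langle\theta,\sigma(A^T\xi)\rangle.$$
By the claim, the pairs $(A,\theta)$ include a dense subset of $GL^+(T_pM)\times T_p^*M$.

Fix $\xi\ne0$. Suppose $(\eta,b)\in T_p^*M\times\mathbb R$ annihilates $\langle\xi,h_*X(p)\rangle(\sigma^h,\tau^h)(\xi)$ for all $h\in G_p$. In case (I), omit $b$ and all terms containing it. By density,
$$\langle A^T\xi,X(p)\rangle\Bigl(\langle A^T\eta,\sigma(A^T\xi)\rangle+b\,\tau(A^T\xi)+b\,\langle\theta,\sigma(A^T\xi)\rangle\Bigr)=0$$
is a polynomial identity in $(A,\theta)$. The first factor is a nonzero polynomial, so the second vanishes identically.

Varying $\theta$ gives $b=0$. If $\eta$ and $\xi$ were independent, then $(A^T\eta,A^T\xi)$ would be an arbitrary pair of covectors, forcing $\sigma(p,\cdot)=0$. So $\eta\in\mathbb R\xi$. In case (I), the choice of $p$ further forces $\eta=0$.

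Thus the pairs $(P^h,h_*X)$, $h\in G_p$, satisfy the spanning condition of Proposition 6 at every $\xi\neq0$. By compactness of the unit sphere, finitely many of them suffice. For these, $e^{h_*X}(p)\ne p$, and every $\Phi(u)$ lies in $G$. Let $B$ be the ball given by the proposition.

**Conclusion.** Every $a\in\mathcal D(B)$ is a product of elements of $\mathcal D(B)$ close to the identity. Hence $a$ agrees on $B$ with some $\hat a\in G$. Choose $u\in C_c^\infty(B)$ with $T=e^{Pu}\ne\mathrm{id}$. Since $T$ is supported in $B$,
$$aTa^{-1}=\hat aT\hat a^{-1}\in G. \tag{6}$$
Simplicity of $\mathcal D(B)$ now gives $\mathcal D(B)\subset G$. By (3), all $G$-orbits in $M$ are dense, so the $G$-translates of $B$ cover $M$. By (F1), $G=\mathrm{Diff}_0(M)$. ∎

## 5. Approximating large diffeomorphisms with few flows

From now on $g$ is Riemannian. In §§5–6 we assume $n\ge2$ and put $\nu=n-1$. A *local limit* is a limit in the $C^\infty$ topology on compact subsets. For $\delta>0$ let
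$$I=(-4\delta,4\delta),\qquad I_0=(-\delta,\delta).$$

### 5.1. A model problem

The first lemma is the usual Lie bracket approximation (compare [KMP, AG1]), stated for whole paths.

**Lemma 8.** *Let $\psi_s$, $s\in[-\delta,\delta]$, be a compactly supported smooth isotopy of $\mathbb R^\nu$ with $\psi_{-\delta}=\mathrm{id}$. There are functions $h\in C_c^\infty(\mathbb R^\nu\times I_0)$ whose flows*
$$\partial_s\zeta_s=\nabla_zh(\zeta_s,s),\qquad\zeta_{-\delta}=\mathrm{id},$$
*approximate $\psi_s$ arbitrarily well in $C^1$, uniformly in $s$.*

*Proof.* Work with supports in a fixed large open ball. Call a path *admissible* if it is a uniform $C^1$ limit of flows of gradients of compactly supported potentials that are piecewise constant in time. Admissible paths are closed under concatenation and uniform limits.

Let $\mathfrak a$ be the set of compactly supported fields $Y$ such that the path $t\mapsto e^{\lambda tY}$, $0\le t\le1$, is admissible for every real $\lambda$. The Trotter and commutator product formulas converge in $C^1$, uniformly on bounded time intervals. Hence $\mathfrak a$ is a Lie algebra. It contains the gradients of compactly supported functions.

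Apply the identity
$$[\nabla q,\nabla f]=\nabla(\nabla q\cdot\nabla f)-2(\operatorname{Hess}q)\nabla f$$
with $q$ equal to $z_i^2/2$, and then to $z_i^3/6$, near $\operatorname{supp}f$. It shows that $(\partial_if)\partial_i$ and $z_i(\partial_if)\partial_i$ lie in $\mathfrak a$. Therefore so does
$$f\partial_i=\partial_i(z_if)\,\partial_i-z_i(\partial_if)\,\partial_i.$$
So $\mathfrak a$ contains every field compactly supported in the ball. Approximating the generator of $\psi_s$ by a piecewise constant one shows that $\psi_s$ is admissible.

Finally, multiply each constant piece of the potential by a smooth function of time, compactly supported in the corresponding interval and $L^1$-close to $1$. This gives $h$. ∎

A *move* is the time-one map on $\mathbb R^\nu\times I$ of a field
$$b(s)\partial_s+\nabla_zh(z,s),\qquad b\in C_c^\infty(I),\quad h\in C_c^\infty(\mathbb R^\nu\times I). \tag{7}$$

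**Lemma 9.** *Every compactly supported diffeomorphism $\Psi(z,s)=(\psi_s(z),s)$ of $\mathbb R^\nu\times I_0$ is a local limit, on $\mathbb R^\nu\times I_0$, of products of $2n+1$ moves.*

*Proof.* By Lemma 8, choose $h$ so that $\omega_s=\psi_s\zeta_s^{-1}$ satisfies $\|d\omega_s-\mathrm{Id}\|\le1/2$ everywhere. No bound on derivatives in $s$ is needed. Choose $b=1$ on $[-3\delta,\delta]$. For $s\in I_0$,
$$e^{2\delta(b\partial_s+\nabla_zh)}\,e^{-2\delta b\partial_s}(z,s)=(\zeta_s(z),s).$$
So two moves produce the entire family $\zeta_s$.

It remains to approximate $\omega(z,s)=(\omega_s(z),s)$. For $0\le i\le\nu$ define
$$\omega^{(i)}(z,s)=\bigl(\omega_{s,1}(z),\dots,\omega_{s,i}(z),z_{i+1},\dots,z_\nu,s\bigr).$$
On each fibre this differs from the identity by a map with Lipschitz constant at most $1/2$, so it is a diffeomorphism. Thus
$$\omega=\alpha_\nu\cdots\alpha_1,\qquad\alpha_i=\omega^{(i)}(\omega^{(i-1)})^{-1}.$$
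The map $\alpha_i$ changes only the coordinate $z_i$, and is the identity for large $|z|$.

Fix a compact set $K\subset\mathbb R^\nu\times I_0$. For large $L$, the map $\alpha_i$ is the identity near $e^{-L\partial_i}(K)$. Hence, near $K$,
$$\alpha_i=\alpha_ie^{L\partial_i}\alpha_i^{-1}e^{-L\partial_i}=e^{(\alpha_i)_*(L\partial_i)}\,e^{-L\partial_i}.$$
The field $(\alpha_i)_*(L\partial_i)$ is a function times $\partial_i$. Take a primitive of that function in $z_i$, and cut it off outside a neighbourhood of the trajectories involved. This gives $H\in C_c^\infty(\mathbb R^\nu\times I_0)$ with
$$\alpha_i=e^{(\partial_iH)\partial_i}e^{-L\partial_i}\quad\text{near }K.$$

Let $R_\eta$ multiply the coordinate $z_i$ by $\eta>0$. As $\eta\to0$,
$$R_\eta^*\,\nabla_z\bigl(\eta^2H\circ R_\eta^{-1}\bigr)=(\partial_iH)\partial_i+\eta^2\sum_{j\ne i}(\partial_jH)\partial_j\ \longrightarrow\ (\partial_iH)\partial_i .$$
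So $\alpha_i$ is a local limit of maps $R_\eta^{-1}\circ(\text{a move})\circ R_\eta e^{-L\partial_i}$.

Compose these approximations and merge adjacent affine factors. The result consists of $\nu$ moves and $\nu+1$ affine maps in $z$ with positive diagonal linear part. Each such affine map is the time-one gradient flow of a function $\sum_i(a_iz_i^2+b_iz_i)$. It therefore agrees with a move on any prescribed compact set. The total number of moves is $2+\nu+(\nu+1)=2n+1$. ∎

### 5.2. Transfer to the manifold

Let $V\subset\mathbb R^\nu$ be a round open ball centred at $0$. Call coordinates $(y,s):\widehat\Omega\to V\times I$ on an open subset of $M$ *adapted* if $s$ extends smoothly to $M$ and the inverse metric has the form
$$c(y,s)\,\partial_s^2+\sum_{i,j}\gamma^{ij}(y,s)\,\partial_{y_i}\partial_{y_j},\qquad c(0,s)=1,\quad\gamma(0,s)=\mathrm{Id}. \tag{8}$$
Write $\Omega\subset\widehat\Omega$ for the set corresponding to $V\times I_0$.

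Adapted coordinates exist inside any open set, for small $V$ and $\delta$. Indeed, in Fermi coordinates $(x,s)$ along a short geodesic, the metric is Euclidean up to $O(|x|^2)$. Hence
$$W=\nabla s/|\nabla s|^2=\partial_s+O(|x|^2).$$
The parametrization $(y,s)\mapsto e^{sW}(y,0)$ has identity derivative along the axis, and makes $\partial_s$ orthogonal to the level sets of $s$. This gives (8).

**Proposition 10.** *In adapted coordinates, every diffeomorphism $\Psi$ that is compactly supported in $\Omega$ and preserves the function $s$ is a local limit, on $\Omega$, of diffeomorphisms of gradient length at most $2n+3$.*

*Proof.* Put $\mu_\varepsilon(z,s)=(\varepsilon z,s)$.

**Moves are rescaled limits of gradient flows.** Given (7), let $F:\mathbb R\to\mathbb R$ be a primitive of $b$. For small $\varepsilon$,
$$f_\varepsilon=F(s)+\varepsilon^2h(y/\varepsilon,s)$$
is a smooth function on $M$, the second term being extended by zero. By (8),
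$$\mu_\varepsilon^*\nabla f_\varepsilon=c(\varepsilon z,s)\,(b+\varepsilon^2\partial_sh)\,\partial_s+\gamma(\varepsilon z,s)\nabla_zh.$$
This converges locally to (7). So $\mu_\varepsilon^{-1}e^{\nabla f_\varepsilon}\mu_\varepsilon$ converges locally to the given move.

**One gradient flow performs the rescaling.** The following is the standard linearization argument for an Euler-like vector field. Take any box $\Omega'=V'\times I'\Subset\Omega$ containing $\operatorname{supp}\Psi$, with $V'$ round and centred at $0$. By a diagonal argument, it suffices to approximate $\Psi$ locally on $\Omega'$.

Choose $\rho\in C^\infty(M)$ equal to $|y|^2/2$ near $\overline{\Omega'}$. For $0<\varepsilon\le1$ let $C_\varepsilon=e^{(\log\varepsilon)\nabla\rho}$. On $\Omega'$ we have $C_\varepsilon(y,s)=(y_\varepsilon,s)$, where
$$\varepsilon\,\partial_\varepsilon y_\varepsilon=\gamma(y_\varepsilon,s)y_\varepsilon.$$
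Positivity of $\gamma$ gives $|y_\varepsilon|\le\varepsilon^\kappa|y|$ for some $\kappa>0$. The rescaled variable $z_\varepsilon=y_\varepsilon/\varepsilon$ solves
$$\partial_\varepsilon z=\frac{\gamma(\varepsilon z,s)-\mathrm{Id}}{\varepsilon}\,z.$$
The right side extends smoothly to $\varepsilon=0$. Along our solutions it is bounded by $C\varepsilon^{\kappa-1}|z|$, and $\varepsilon^{\kappa-1}$ is integrable. So the solutions stay bounded and extend to $\varepsilon=0$.

By smooth dependence on initial data, $\Theta_\varepsilon=\mu_\varepsilon^{-1}C_\varepsilon$ extends to a smooth family, for $\varepsilon\in[0,1]$, of $s$-preserving open embeddings $\Omega'\to\mathbb R^\nu\times I_0$.

**Conclusion.** Extend $\Psi'=\Theta_0\Psi\Theta_0^{-1}$ by the identity to $\mathbb R^\nu\times I_0$. By Lemma 9, the first step and a diagonal argument, there are $\varepsilon_k\to0$ and diffeomorphisms $w_k$ with $\ell(w_k)\le2n+1$ such that $\mu_{\varepsilon_k}^{-1}w_k\mu_{\varepsilon_k}\to\Psi'$ locally. Then, locally on $\Omega'$,
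$$C_{\varepsilon_k}^{-1}w_kC_{\varepsilon_k}=\Theta_{\varepsilon_k}^{-1}\bigl(\mu_{\varepsilon_k}^{-1}w_k\mu_{\varepsilon_k}\bigr)\Theta_{\varepsilon_k}\longrightarrow\Psi .$$
The left side has length at most $2n+3$. ∎

## 6. The upper bound in Theorem 1

We use a classical commutator identity; see [BIP, Theorem 2.2(ii)].

**Lemma 11.** *Let $B_0$ be a ball and $T$ a diffeomorphism with $T(B_0)\cap B_0=\emptyset$. Every element of $\mathcal D(B_0)$ is a product of eight maps $aT^{\pm1}a^{-1}$ with $a\in\mathcal D(B_0)$.*

*Proof.* For $a,b\in\mathcal D(B_0)$, the map $Ta^{-1}T^{-1}$ commutes with both $a$ and $b$. Therefore
$$[a,b]=[[a,T],b]=(aTa^{-1})\;T^{-1}\;(bTb^{-1})\;\bigl((ba)T^{-1}(ba)^{-1}\bigr).$$
Now apply (F2). ∎

Choose adapted coordinates with $\widehat\Omega\subset B_*$, where $B_*$ is the ball from Corollary 7. Choose a ball $B_1$ whose closure lies in $\Omega\setminus\{y=0\}$. Choose two maps that both move a given point of $B_1$:

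- a map $T\in\mathcal D(B_1)$ preserving $s$, which exists because $n\ge2$;
- a gradient flow $T_0=e^{\nabla f}$ with $f\in C_c^\infty(B_1)$.

Let $B_0\subset B_1$ be a small ball around that point, disjoint from its images under $T$ and $T_0$.

**Step 1: approximation of conjugates of $T$.** Let $a\in\mathcal D(B_0)$ and $\tilde s=s\circ a^{-1}$. This function has no critical points in $\widehat\Omega$. The field $\widetilde W=\nabla\tilde s/|\nabla\tilde s|^2$ satisfies $\widetilde W\tilde s=1$, and equals $\partial_s$ outside a compact subset of $B_0$. So each of its trajectories crosses every level of $\tilde s$ in $\widehat\Omega$ exactly once.

Let $\tilde y$ be constant on trajectories and equal to $y$ on $\{s=-2\delta\}$. Then $(\tilde y,\tilde s):\widehat\Omega\to V\times I$ is a coordinate system with $\nabla\tilde y_i\perp\nabla\tilde s$. It agrees with $(y,s)$ near the axis, because the axis misses $\overline{B_1}$. So it is adapted, and it defines the same set $\Omega$.

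The maps $aT^{\pm1}a^{-1}$ preserve $\tilde s$. By Proposition 10, they are local limits on $\Omega$ of maps of length at most $2n+3$.

**Step 2: exact realization on $B_1$.** Let $\phi\in\mathcal D(B_0)$. By Lemma 11 and Step 1, $\phi$ is a local limit on $\Omega$ of maps $w_k$ with $\ell(w_k)\le16n+24$. Then $w_k^{-1}\phi\to\mathrm{id}$ locally on $\Omega$.

Using a fixed cutoff in the coordinates on $\Omega$, we obtain maps $\overline{B_*}\to M$ that converge to the inclusion and equal $w_k^{-1}\phi$ on $B_1$. Apply Corollary 7 for large $k$, and compose with $w_k$. This gives a diffeomorphism $\hat\phi$ with
$$\hat\phi=\phi\ \text{ on }B_1,\qquad\ell(\hat\phi)\le(16n+24)+(8n-4)=24n+20.$$

**Step 3: exact realization on $M$.** For $a\in\mathcal D(B_0)$ we have $aT_0^{\pm1}a^{-1}=\hat aT_0^{\pm1}\hat a^{-1}$, as in (6). Lemma 11, now applied to $T_0$, gives
$$\ell(\phi)\le8\bigl(2(24n+20)+1\bigr)=384n+328\qquad\text{for all }\phi\in\mathcal D(B_0).$$

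**Step 4: arbitrary balls.** Let $B$ be any ball, with disc coordinates $x$ and centre $q$. The gradient flow of a function equal to $-|x|^2$ on $\overline B$ contracts $\overline B$ to $q$.

There is also a gradient flow taking $q$ into $B_0$. To get it, join $q$ to a point of $B_0$ by an embedded arc, and choose a function whose gradient along the arc is its velocity.

Hence some $h$ with $\ell(h)\le2$ maps $B$ into $B_0$. For $\phi\in\mathcal D(B)$ we have $h\phi h^{-1}\in\mathcal D(B_0)$, so
$$\ell(\phi)\le384n+332\le550n.$$
Subadditivity of $\ell$ gives the upper bound in Theorem 1. ∎

## 7. Lower bounds

### 7.1. The lower bound in Theorem 1

We must show that $\operatorname{frag}(e^{\nabla f})\le2n+2$ for every $f$.

Since $n\ge2$, any finite disjoint union of smoothly embedded closed discs lies in a ball: thicken the discs and join them by thin tubes. Applying this successively to the simplices of each dimension in a triangulation covers $M$ by $n+1$ balls. By (F1), diffeomorphisms $C^1$-close to the identity have $\operatorname{frag}\le n+1$.

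By perturbing the function and the metric, we can approximate $\nabla f$ in $C^1$ by a Morse–Smale gradient field $X$ [Sm]. It therefore suffices to prove $\operatorname{frag}(e^X)\le n+1$ for such $X$.

Let $\Sigma_k$ be the union of the unstable manifolds of dimension at most $k$, with $\Sigma_{-1}=\emptyset$. Each $k$-dimensional unstable manifold is an embedded copy of $\mathbb R^k$, and the rest of its closure lies in $\Sigma_{k-1}$. In particular, $\Sigma_k$ is compact.

Suppose $\phi_t$, $0\le t\le1$, is the isotopy generated by $\lambda_tX$, where the smooth functions $\lambda_t$ all vanish on an open neighbourhood $U$ of $\Sigma_{k-1}$. The compact set $\Sigma_k\setminus U$ lies in finitely many disjoint closed $k$-discs, hence in a ball $B$. Choose $\chi\in C_c^\infty(B)$ equal to $1$ near this set. Let $\psi_t\in\mathcal D(B)$ be the isotopy generated by $\chi\lambda_tX$. Then $\psi_t^{-1}\phi_t$ is generated by
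$$\psi_t^*\bigl((1-\chi)\lambda_tX\bigr).$$

This is again a smooth multiple of $X$, because $[aX,X]=-(Xa)X$ for every function $a$. Moreover $\psi_t$ preserves each trajectory of $X$, and hence preserves $\Sigma_k$. By compactness, the new generator vanishes on a neighbourhood of $\Sigma_k$ independent of $t$.

Start with $\lambda_t=1$ and carry this out for $k=0,\dots,n$. Since $\Sigma_n=M$, the final isotopy is trivial. So $e^X$ is a product of $n+1$ maps, each in some $\mathcal D(B)$. This completes the proof of Theorem 1. ∎

### 7.2. Proof of Theorem 3

Let $X=\nabla f$, $T=e^X$ and $x'=T(x)$. We count the parameters on which the $r$-jet $j_x^rT$ depends, using a finite atlas.

If $X(x)=0$, then $j_x^rT$ is the exponential of $j^r_xX$ in the jet group. It is therefore a smooth function of $x$ and $j_x^{r+1}f$.

If $X(x)\ne0$, choose a coordinate hyperplane $H$ through $x$ transverse to $X(x)$. For $y\in H$ near $x$ and small $t$,
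$$T(e^{tX}y)=e^{tX}(Ty).$$
Since $(t,y)\mapsto e^{tX}y$ is a local diffeomorphism, $j_x^rT$ is a smooth function of $x$, $x'$, $j_x^{r+1}f$, $j_{x'}^{r+1}f$ and $j_x^r(T|_H)$.

In either case the number of parameters is at most
$$2n+2\binom{n+r+1}{n}+n\binom{n+r-1}{n-1}=(2+o(1))\frac{r^n}{n!}\qquad(r\to\infty).$$

Fix $x_0\in M$. By composing jets, we see that the set $\{j^r_{x_0}\phi:\ell(\phi)\le N\}$ is covered by countably many smooth images of manifolds of dimension at most $(2N+o(1))r^n/n!$. The manifold of all invertible $r$-jets at $x_0$ has dimension
$$n\binom{n+r}{n}=(n+o(1))\frac{r^n}{n!}.$$
If $2N<n$ and $r$ is large, these images are $\sigma$-compact and have measure zero, so they are meagre. The map $\phi\mapsto j^r_{x_0}\phi$ is continuous and open. Hence $\{\phi:\ell(\phi)\le N\}$ is meagre in the Baire space $\mathrm{Diff}_0(M)$. ∎
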